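# Rate equations for graphs: well-posedness, a law of large numbers, and convergent truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danos, Heindel, Honorato-Zimmer and Stucki derived a formal infinite system of rate equations for the mean subgraph counts of a stochastic graph rewriting system. We treat models of bounded degree with arbitrary rules, and models of unbounded degree with pairwise rules. For initial data of at most exponential growth, the large-volume rate equations have a unique solution of such growth. It exists until the density of vertices and edges blows up, and it is the limit of the random process. For bounded-degree models whose rules do not increase the number of vertices, we give an explicit truncation with two-sided error bounds, valid for all times and all volumes. Patterns with $O(e^{\beta t}\log(1/\varepsilon))$ vertices give accuracy $\varepsilon$ at time $t$, and this is optimal up to constants and the value of $\beta$. Outside our hypotheses, both existence and uniqueness can fail.

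## 1. Introduction

The main theorem of [1] says that the generator of a stochastic single-pushout rewriting system maps each subgraph count to a finite linear combination of subgraph counts. This gives the *generalised rate equation for graphs* (GREG), in general an infinite system. The authors describe it as formal, and point out three limitations [1, §1.2]:

- little is known about the existence of solutions;
- the mean-field approximation is understood only for density-dependent chains, such as reaction networks, and for static graphs;
- a truncation, even of high order, comes with no guarantee of accuracy.

**Previous results.** The rule-algebraic approach extends the algebraic identity to more general categories and to application conditions [2, 3]. The recent work [4] automates the search for exact finite closures, assuming non-explosion and integrability. For a fixed chain, [5] gives sufficient conditions under which the means of unbounded observables are well defined and computable.

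Laws of large numbers are known for finitely many species (Kurtz [6]), for particle systems on static sparse graphs (Ganguly and Ramanan [7]), and for rewriting of dense graphs (Garbe, Hladký, Šileikis and Skerman [8]). For evolving sparse structures there are results for particular families, such as bilinear coagulation [9] and epidemics with rewiring [10]. Truncation bounds are known for the moment hierarchies of finite-dimensional polynomial equations; see for example [11].

**What is new.** We address all three limitations for two broad classes of rewriting systems. The rules may be irreversible and may change the graph, and no finite closure or tree-like structure is assumed.

- Theorem 1 gives existence, uniqueness, a law of large numbers, and geometrically convergent finite approximations.
- Theorem 2 gives explicit truncation bounds that are uniform in the volume, and finite-volume error estimates.
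- Theorem 3 gives a matching lower bound, and shows that Theorem 1 is false without its hypotheses.

To my knowledge these are the first such results for general classes of sparse graph rewriting systems.

The uniqueness proof uses Ovsyannikov's method of scales of norms (see [12]). The series in Theorem 2 is inspired by Wild's sum for the Boltzmann equation [13]. Its proof uses the query model of property testing [14] and the idea of simulating queries to a locally modified structure [15].

## 2. Setting and results

### Graphs and rules

Graphs are finite directed multigraphs whose vertices and edges are coloured from fixed finite sets. A changeable vertex state is represented by a coloured loop. A *link* is an edge that is not a loop.

We view a graph as the set of its vertices and edges, so $|G|=|V_G|+|E_G|$. Subgraphs need not be induced. Distance and connectivity ignore directions, connected graphs are nonempty, and $c(G)$ is the number of components. The degree of a vertex is its number of incident edges. We write $MG$ for $M$ disjoint copies of $G$.

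Let $\langle F\rangle(G)$ be the number of subgraphs of $G$ isomorphic to $F$. The observable used in [1] is $|\mathrm{Aut}\,F|\,\langle F\rangle$.

Fix a finite set of rules $\alpha=(L\supseteq K\subseteq R)$ with constants $k_\alpha>0$. A *match* is an injective colour-preserving morphism $m:L\to G$. The *event* $e=(\alpha,m)$ deletes $m(L\setminus K)$ and all edges left dangling, and attaches a copy of $R\setminus K$. We regard $R$ as a subgraph of the result $G^e$, so that $G^e\setminus R\subseteq G\setminus m(L)$. Put
$$\ell=\max(1,\max_\alpha|V_{L_\alpha}|),\qquad \kappa=\max_\alpha(|L_\alpha|+|R_\alpha|).$$

In *volume* $N\in\{1,2,\dots\}$, the chain $X_t$ has generator
$$Q_Nf(G)=\sum_e\omega_e\,\big(f(G^e)-f(G)\big),\qquad \omega_e=k_\alpha N^{1-c(L_\alpha)}.$$
This is the chain of [1] with the usual mass-action scaling. The *density* of $F$ is $x_F=\langle F\rangle/N^{c(F)}$.

In this notation the identity behind the GREG is
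$$\sum_{m}\big(\langle F\rangle(G^{(\alpha,m)})-\langle F\rangle(G)\big)=\sum_U a_\alpha(F,U)\,\langle U\rangle(G),\tag{1}$$
a finite sum over isomorphism classes $U$. Here $a_\alpha=a^+-a^-$, and both terms count pairs $(m,H)$ in which $m:L\to U$ is a match and $H$ is a copy of $F$:

- for $a^+$, $H\subseteq U^{(\alpha,m)}$ shares a vertex with $R$, and $H\setminus R=U\setminus m(L)$;
- for $a^-$, $H\subseteq U$ shares a vertex with $m(L)$, and $H\setminus m(L)=U\setminus m(L)$.

### Models

A *model* is a rule set together with a class $\mathcal C$ of graphs that is closed under isomorphism, disjoint union and rule application. Fix an integer $\Delta\ge1$.

- The model has **bounded degree** if all graphs in $\mathcal C$ have degree at most $\Delta$.
- The model is **pairwise** if every component of every left-hand side has at most one link, and every vertex of every graph in $\mathcal C$ has at most $\Delta$ loops.

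In a pairwise model the degrees may be unbounded, and the numbers of vertices and links in right-hand sides are unrestricted.

The first class contains molecular models with bounded valence, including branching polymerisation. The second contains all mass-action reaction networks, linear preferential attachment, and the multigraph versions of adaptive epidemics and of the evolving voter model [16].

### The large-volume equations

Let $\mathcal F$ be the set of isomorphism classes of connected subgraphs of members of $\mathcal C$. The *profile* of $G\in\mathcal C$ in volume $N$ is $x(G;N)=(x_F)_{F\in\mathcal F}$. Note that $x(MG;MN)=x(G;N)$. Let $\mathcal K\subseteq\mathbb R^{\mathcal F}$ be the closure of the set of profiles under coordinatewise convergence.

The leading terms of (1) give the equations
$$\dot x_F=P_F(x):=\sum_\alpha k_\alpha\sum_{U:\ c(U)=c(L_\alpha)}a_\alpha(F,U)\,\sigma_U\prod_i x_{U_i}\qquad(F\in\mathcal F).\tag{2}$$
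Here the $U_i$ are the components of $U$, coordinates outside $\mathcal F$ are zero, and $\sigma_U=\prod_i|\mathrm{Aut}\,U_i|/|\mathrm{Aut}\,U|\le1$. If all left-hand sides are connected, (2) is exactly the GREG for connected patterns.

Let $D=\sum_FP_F\,\partial/\partial x_F$, acting on polynomials. Define
$$\|x\|_\rho=\sum_{F\in\mathcal F}|x_F|\rho^{|F|}.$$
Call $x$ *tame* if $\|x\|_\rho<\infty$ for some $\rho>0$. A solution of (2) is *tame* if on each compact time interval some $\|x(t)\|_\rho$ is bounded.

Let $s_n(x)$ be the sum of $x_F$ over the loopless $F\in\mathcal F$ with $n$ links. Then $\mu=s_0+s_1$ is the density of vertices and links.

### Results

**Theorem 1.** *Let the model have bounded degree or be pairwise, and let $\xi\in\mathcal K$ be tame. (For bounded degree, every $\xi\in\mathcal K$ is tame.) There are $T^*\in(0,\infty]$ and a tame solution $x$ of (2) on $[0,T^*)$, with $x(0)=\xi$, such that:*

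*(a) Every tame solution starting from $\xi$ agrees with $x$ on their common interval.*

*(b) If $T^*<\infty$, then $\mu(x(t))$ is unbounded on $[0,T^*)$.*

*(c) Let $X^N$ be the chain in volume $N$ started at $G_N\in\mathcal C$, where $N\to\infty$ along any sequence and $x(G_N;N)\to\xi$. For $T<T^*$, the probability of explosion by time $T$ tends to zero, and for each $F\in\mathcal F$,*
$$\sup_{t\le T}|x_F(X^N_t)-x_F(t)|\to0\quad\text{in probability.}$$

*(d) Each $x_F$ is real-analytic. For $T<T^*$ there are $q<1$ and functions $\gamma_{J,i}$, independent of $F$, with*
$$\sup_{t\le T}\Big|x_F(t)-\sum_{i\le J}\gamma_{J,i}(t)\,(D^ix_F)(\xi)\Big|\le C_F\,q^J .$$

We have $T^*=\infty$ if no rule with $c(L)\ge2$ increases the total number of vertices and links. For bounded degree it suffices that no such rule increases the number of vertices. In particular, the formation of a giant component does not end the validity of (2).

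For the next theorem assume bounded degree, and that $|V_R|\le|V_L|$ and $L\neq\emptyset$ for every rule. Put
$$b=\ell+1,\qquad \lambda=(\Delta+1)\sum_\alpha k_\alpha|V_{L_\alpha}|\,\Delta^{|L_\alpha|},\qquad \beta=b\lambda .$$
For a nonempty graph $F$, let $r=\lceil|V_F|/b\rceil$ and
$$f_j=\prod_{i=0}^{j-1}\Big(1+\frac{Q_N}{\beta(r+i)}\Big)x_F,\qquad p_j(t)=\binom{r+j-1}{j}e^{-r\beta t}(1-e^{-\beta t})^j .$$
The observable $f_j$ is computed by $j$ rounds of (1). It involves only patterns with at most $|V_F|+j(\ell-1)$ vertices.

**Theorem 2.** *Under these assumptions, let $X_0=G\in\mathcal C$ have at most $N$ vertices.*

*(a) We have $0\le f_j(G)\le\Delta^{|F|}$ for all $j$. For all $t\ge0$ and $J\ge1$,*
$$0\le \mathbb E\,x_F(X_t)-\sum_{j<J}p_j(t)f_j(G)\le r\Delta^{|F|}\exp\!\big(-Je^{-\beta t}/r\big).\tag{3}$$

*(b) Let $F\in\mathcal F$, and let $\xi$ be a limit of profiles of such pairs $(G,N)$. Then $T^*=\infty$, and (3) holds for the solution $x_F(t)$, with $Q_N$ replaced by $D$ and $G$ by $\xi$.*

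*(c) Let $x(t)$ start from $x(G;N)$, and let $\chi=1+N^{-1}\sum_H|V_H|^2$, summed over the components $H$ of $G$. For $F\in\mathcal F$ and $T<\infty$,*
$$\sup_{t\le T}\big|\mathbb E\,x_F(X_t)-x_F(t)\big|+\mathbb E\sup_{t\le T}\big|x_F(X_t)-x_F(t)\big|^2\le C\min(\chi/N,\,N^{-\theta}),$$
*where $C$ and $\theta>0$ depend only on the model, $F$ and $T$.*

So patterns with $O_F(e^{\beta t}\log(1/\varepsilon))$ vertices give accuracy $\varepsilon\le1/2$ in every volume. If the initial components have bounded size, (c) gives the classical orders $1/N$ for the bias and $N^{-1/2}$ for the fluctuations.

The choice of truncation matters. For $2A\to\emptyset$, the equation $\dot x=-x^2$ with $x(0)=1$ gives the hierarchy $\dot u_n=-nu_{n+1}$ for $u_n=x^n$. Setting $u_{J+1}=0$ yields $\sum_{n<J}(-t)^n$, which diverges for $t>1$.

**Theorem 3.**

*(a) There are a model as in Theorem 2 and a pattern $F$ with the following property. Suppose that a function of $N$ and of the initial counts of all patterns with at most $n\ge1$ vertices approximates $\mathbb E\,x_F(X_t)$ within $\varepsilon$, for all $N$ and all $G\in\mathcal C$ with at most $N$ vertices. If $t\ge1$, then*
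$$n\ge\tfrac13e^t\big(\log\tfrac1{12\varepsilon}-t\big).$$

*(b) There are a pairwise model and a non-tame $\xi\in\mathcal K$ from which (2) has two different nonnegative solutions. Both are limits of mean densities of finite chains.*

*(c) There are a model with one rule, whose left-hand side is connected with two links, and a tame $\xi\in\mathcal K$ from which (2) has no nonnegative solution on any interval $[0,T]$ with $T>0$.*

Below, $C$ denotes constants independent of $N$.

## 3. Algebraic preliminaries

**Lemma 4.** *Identity (1) holds. If $a_\alpha(F,U)\ne0$, then*
$$|V_U|\le|V_F|+\ell-1,\qquad \big||U|-|F|\big|\le\kappa,\qquad c(U)\le c(F)+c(L)-1.$$
*In a bounded-degree or pairwise model, if $U$ has $c=c(L)$ components $U_1,\dots,U_c\in\mathcal F$, then*
$$\sum_{F\text{ connected}}|a_\alpha(F,U)|\le C\prod_i|U_i|.\tag{4}$$

*Proof.* Identity (1) is the theorem of [1]; we recall the argument to obtain the bounds. Fix $m$. The copies of $F$ in $G$ that avoid $m(L)$ are exactly the copies in $G^e$ that avoid $R$, so they cancel.

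Assign every other copy $H\subseteq G$ to the subgraph $U=m(L)\cup H$. Assign every other copy $H\subseteq G^e$ to $U=m(L)\cup(H\setminus R)$. The latter is a subgraph of $G$, because an edge of $H\setminus R$ has its endpoints in $H\setminus R$ or in $m(K)$. Conversely, $U^e\subseteq G^e$ whenever $m(L)\subseteq U\subseteq G$. Grouping by $U$ gives (1), and the two size bounds are immediate.

Each component of $U$ either meets $m(L)$, or is a component of $H$ that avoids $m(L)$ (respectively $R$). At most $c(F)-1$ components are of the second kind. This bounds $c(U)$.

If $F$ is connected and $c(U)=c(L)$, then $m$ therefore induces a bijection between the components of $L$ and those of $U$. A component of $L$ has at most $|U_i|\Delta^{|L|}$ matches in $U_i$. For bounded degree, place one vertex and then the edges one at a time. For a pairwise model, place the link or the single vertex, and then the loops. Given $m$ and $U$, the subgraph $H$ is determined by its intersection with $m(L)$ or $R$. This leaves at most $2^{|L|}+2^{|R|}$ choices and proves (4). ∎

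**Lemma 5.** *For each polynomial $\varphi$ in the variables $x_F$, $F\in\mathcal F$, there is a polynomial $\psi$ such that, on $\mathcal C$ and for all $N$,*
$$Q_N\varphi(x)=D\varphi(x)+N^{-1}\psi(x,N^{-1}).$$

*Proof.* The product $\langle F\rangle\langle F'\rangle$ is a linear combination of the counts of unions of a copy of $F$ and a copy of $F'$. Every union other than the disjoint one has fewer components and fewer vertices than the disjoint one. Induction on $c(U)$ gives
$$x_U=\sigma_U\prod_ix_{U_i}+N^{-1}\psi_U(x,N^{-1}),\tag{5}$$
where $\psi_U$ involves only connected patterns with at most $|V_U|$ vertices. Hence the $\mathbb R[N^{-1}]$-span of all the $x_U$ is the algebra of polynomials in $N^{-1}$ and the connected densities.

By Lemma 4, $Q_N$ preserves this span, since
$$Q_Nx_F=\sum_{\alpha,U}k_\alpha a_\alpha(F,U)\,N^{c(U)+1-c(L_\alpha)-c(F)}x_U$$
has no positive powers of $N$. With (5), this proves the lemma for $\varphi=x_F$.

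For general $\varphi$ it gives $Q_N\varphi=\psi_0(x)+N^{-1}\psi(x,N^{-1})$. Fix $G$ and $N$, and evaluate at $MG$ in volume $MN$. As $M\to\infty$, the total rate is $O(M)$ and each event changes each coordinate by $O(1/M)$. Taylor's formula gives $\psi_0=D\varphi$ at $x(G;N)$. ∎

## 4. Proof of Theorem 1

### Step 1: uniqueness

Put $\|x\|'_\rho=\sum_F|F||x_F|\rho^{|F|}$. Apply (4), use $|F|\ge|U|-\kappa$, and telescope the products in (2). For $\rho\le1$ this gives
$$\|P(x)-P(y)\|_\rho\le C\rho^{-\kappa}\,\|x-y\|'_\rho\,\big(1+\|x\|'_\rho+\|y\|'_\rho\big)^{\ell}.$$
Also $\|x\|'_\rho\le\|x\|_{\rho'}/(\rho'-\rho)$ for $\rho<\rho'\le1$.

Let $x,y$ be tame solutions on $[0,T]$ with the same initial value. Choose $\rho_0\le1/3$ such that both are bounded in $\|\cdot\|_{3\rho_0}$. For $\rho_0\le\rho<\rho'\le2\rho_0$,
$$\|x(t)-y(t)\|_\rho\le\frac{C}{\rho'-\rho}\int_0^t\|x(s)-y(s)\|_{\rho'}\,ds .$$
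Iterating $n$ times with increments $\rho_0/n$ gives
$$\|x(t)-y(t)\|_{\rho_0}\le C'\,\frac{(Cnt/\rho_0)^n}{n!}.$$
This tends to zero for $t<\rho_0/(eC)$. The constants are uniform on $[0,T]$, so finitely many repetitions give $x=y$.

### Step 2: bounded size density implies tameness

A connected subgraph with $n$ links consists of a loopless one together with some of at most $\Delta(n+1)$ loops. So on profiles, and hence on $\mathcal K$,
$$\sum_{F\text{ with }n\text{ links}}x_F\le2^{\Delta(n+1)}s_n(x).\tag{6}$$
Such an $F$ has $|F|\ge n+1$, and $|F|\le2n+1$ if it is loopless. Therefore $x\in\mathcal K$ is tame if and only if $s_n(x)\le C_0^{n+1}$ for some $C_0$ and all $n$.

A connected loopless subgraph with $n$ links is traced by a walk of length $2n$. For bounded degree this gives $s_n\le\Delta^{2n}s_0$ on $\mathcal K$, so every point of $\mathcal K$ is tame.

For pairwise models, put $w_0=1+\mu$ and $w_q=(q+1)(s_q+s_{q+1})$ for $q\ge1$.

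**Lemma 6.** *In a pairwise model there is a constant $C$, independent of $n$, such that on $\mathcal C$ and for $n\ge2$,*
$$Q_Ns_n\le C\sum_{q_1+\dots+q_\ell\le n-1}w_{q_1}\cdots w_{q_\ell}.\tag{7}$$
*The same bound holds for $Ds_n$ on $\mathcal K$.*

*Proof.* Fix a rule whose left-hand side has components $L_1,\dots,L_c$. We count pairs $(e,H)$ in which $H\subseteq G^e$ is connected and loopless, has $n$ links, and is not a subgraph of $G$.

Such an $H$ contains a link of $R$. Its at most $n-1$ links outside $R$ form a subgraph of $G$, and each component of this subgraph meets $m(L)$. Assign each component to one $m(L_i)$ that it meets. Let $q_i$ be the number of links assigned to $m(L_i)$. Let $H_i$ be the union of these components with $m(L_i)$, with its loops removed.

Then $H_i$ is a connected loopless subgraph of $G$ with $q_i$ or $q_i+1$ links. There are at most $N(s_{q_i}+s_{q_i+1})$ choices for $H_i$, and then at most $C(q_i+1)$ choices for $m|_{L_i}$. These data and $H\cap R$ determine $(e,H)$.

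Multiply the count by $\omega_e/N=k_\alpha N^{-c}$, and use $w_0\ge1$ to pad each product to $\ell$ factors. This proves (7). For the last assertion, evaluate at $MG$ in volume $MN$, let $M\to\infty$ using Lemma 5, and take closures. ∎

The right side of (7) involves only $s_0,\dots,s_n$. It is affine in $s_n$, since at most one $q_i$ can equal $n-1$.

**Lemma 7.** *Let $y:[0,T]\to\mathcal K$ solve (2), with $y(0)$ tame and $\mu(y(t))\le\Lambda$. Then $y$ is a tame solution.*

*Proof.* Only the pairwise case remains. Let $B(t)=B_0e^{\gamma t}$. We prove by induction on $n\ge2$ that
$$s_n(y(t))<B(t)^{n-1}/n^3\qquad(0\le t\le T).\tag{8}$$
By tameness, we can choose $B_0\ge2$ so that (8) holds at $t=0$ for all $n\ge2$.

Suppose equality for $n$ first occurs at time $t$, and write $B=B(t)$. At that time $w_q\le C_1B^q/(q+1)^2$ for $q\le n-1$, where $C_1$ depends only on $\Lambda$. Moreover,
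$$\sum_{q_1+\dots+q_\ell=q}\ \prod_i(q_i+1)^{-2}\le C_2(q+1)^{-2},$$
because some $q_i+1$ is at least $(q+1)/\ell$. By Lemma 6,
$$\dot s_n\le C_3\sum_{q\le n-1}\frac{B^q}{(q+1)^2}\le C_3\frac{B^{n-1}}{n^2}\sum_{j\ge0}\frac{(j+1)^2}{2^{j}}=12\,C_3\frac{B^{n-1}}{n^2}.$$
Here we used $n\le(q+1)(n-q)$. The constant $C_3$ does not depend on $n$, $B_0$ or $\gamma$.

The right side of (8) has derivative at least $\gamma B^{n-1}/(2n^2)$. For $\gamma>24C_3$ this contradicts a first contact from below. Now (6) and (8) prove the lemma. ∎

### Step 3: compactness

Take $G_N$ as in (c). Such a sequence exists for every $\xi\in\mathcal K$, because $x(MG;MN)=x(G;N)$. Fix $T>0$ and $\Lambda>\mu(\xi)$. Let $\tau$ be the first time at which $\mu(X^N_t)\ge\Lambda$. The chain stopped at $\tau$ has finitely many states, so it does not explode. For large $N$ it satisfies $\mu\le\Lambda+C/N$.

We claim that each $\sup_{t\le T\wedge\tau}s_n(X^N_t)$ is bounded in probability as $N\to\infty$. This is clear for bounded degree, and for $n\le1$.

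In the pairwise case use induction on $n$. Stop also when $s_2+\dots+s_{n-1}$ exceeds a large constant. By induction, this happens by time $T\wedge\tau$ with small probability. Until the stopping time, (7) gives $Q_Ns_n\le C(1+s_n)$. So the stopped process $e^{-Ct}(1+s_n)$ is a nonnegative supermartingale with bounded initial value. The maximal inequality proves the claim. By (6), the claim extends to every coordinate $x_F$.

By Dynkin's formula and Lemma 5,
$$x_F(X^N_{t\wedge\tau})=x_F(G_N)+\int_0^{t\wedge\tau}\big(P_F+N^{-1}\psi\big)\,ds+\mathcal M_t,\tag{9}$$
where $\mathcal M$ is a martingale. Its predictable quadratic variation has density $Q_N(x_F^2)-2x_FQ_Nx_F$. Since $D$ is a derivation, Lemma 5 shows that this density is $N^{-1}$ times a polynomial. Thus $\mathcal M$ (by Lenglart's inequality) and the $\psi$ term tend to zero uniformly in probability. The remaining integral has a Lipschitz constant that is bounded in probability.

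It follows that the stopped profiles, jointly with $\tau\wedge T$, are tight, and their limits are continuous. Every subsequential limit $(y,\zeta)$ satisfies almost surely:

- $y$ takes values in $\mathcal K$, starts at $\xi$, and solves (2) on $[0,\zeta]$;
- $\mu(y)\le\Lambda$, and either $\zeta=T$ or $\mu(y(\zeta))=\Lambda$.

In particular $\zeta>0$. By Lemma 7, $y$ is a tame solution on $[0,\zeta]$.

### Step 4: parts (a)–(c)

Let $T^*$ be the supremum of those $t$ for which a tame solution from $\xi$ exists on $[0,t]$. By Step 3, $T^*>0$. By Step 1, these solutions combine into one solution $x$ on $[0,T^*)$, and (a) holds.

Suppose $T^*<\infty$ and $\mu(x)$ is bounded. Apply Step 3 with $T>T^*$ and $\Lambda>\sup\mu(x)$. Then $\zeta\le T^*<T$, so $\mu(y(\zeta))=\Lambda$. But $y=x$ on $[0,\zeta)$ and $y$ is continuous, a contradiction. This proves (b).

For $T<T^*$, take $\Lambda>\max_{[0,T]}\mu(x)$. Every limit then has $\zeta=T$ and $y=x$. So the stopped profiles converge to $x$ in probability, and $\mathbb P(\tau\le T)\to0$. This proves (c), and shows that $x(t)\in\mathcal K$.

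We also verify the criteria for $T^*=\infty$. A connected left-hand side has at most $CN\mu$ matches, and at most $CNs_0$ in the bounded-degree case. The two criteria therefore give $D\mu\le C(1+\mu)$ and $Ds_0\le C(1+s_0)$ on $\mathcal K$, respectively. In the second case $\mu\le(1+\Delta)s_0$. Now apply Gronwall's inequality and (b).

### Step 5: part (d)

Every solution of (2) is smooth in each coordinate. Choose $\rho\le1/2$ and $B$ with $\|x(t)\|_{2\rho}\le B$ on $[0,T]$. For $t_0\in[0,T]$, consider the formal series in $h$ and $u$
$$Z(h,u)=\sum_{k,F}|x_F^{(k)}(t_0)|\,\frac{h^k}{k!}\,\rho^{|F|}e^{u|F|}.$$
Write $\ll$ for coefficientwise inequality. By (2) and Lemma 4,
$$\partial_hZ\ll Ce^{\kappa u}(1+\partial_uZ)^\ell,\qquad Z(0,u)\ll B\sum_n2^{-n}e^{nu}.$$
By the classical Cauchy–Kovalevskaya theorem, the corresponding equalities have a solution $\bar Z$ that is analytic near $(0,0)$. It does not depend on $t_0$. Induction on the power of $h$ gives $Z\ll\bar Z$. Hence, for some $\eta>0$,
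$$|x_F^{(k)}(t_0)|\le C\rho^{-|F|}\,k!\,\eta^{-k}\qquad(t_0\in[0,T]).$$

So $x_F$ extends to a bounded holomorphic function on the complex $\eta/2$-neighbourhood $\Omega$ of $[0,T]$. Let $\Phi$ map the unit disc conformally onto $\Omega$, with $\Phi(0)=0$ and $\Phi'(0)>0$. The Taylor coefficients of $x_F\circ\Phi$ are bounded. Those of order at most $J$ are fixed linear combinations of $x_F^{(i)}(0)=(D^ix_F)(\xi)$, $i\le J$. Truncating this Taylor series proves (d), with $q=\max_{[0,T]}|\Phi^{-1}|$. ∎

## 5. Proof of Theorem 2

We represent an observable as the expected output of a randomised procedure that inspects $n$ vertices. We then show that applying $1+Q_N/(\lambda n)$ gives another such procedure, which inspects only $b$ more.

### Probes

Store $G\in\mathcal C$, with $|V_G|\le N$, in $N$ cells. A cell is either blank or holds the *record* of one vertex. The record gives the colour of the vertex and, for each incident edge, its colour, its direction and the address of its other endpoint. Blank cells count as isolated points.

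In $G^e$, surviving vertices keep their cells. Created vertices take the cells of deleted ones, by an injection fixed for each rule. This is possible because $|V_R|\le|V_L|$.

A *probe* is a randomised procedure, not depending on $N$, with two operations:

- *sample* an independent uniformly random address;
- *read* the cell at an address it has received, with the edges listed in uniformly random order.

It may test addresses for equality but make no other use of their values. It outputs a number in $[0,1]$. It has *cost* $n$ if it always makes at most $n$ samples and at most $n$ reads. For a probe $A$, let $A(G)$ be its expected output. This depends on $N$ but not on how $G$ is stored.

**Guessing a match.** Fix a pattern $H$ with $c$ components, and a rooted spanning tree in each component. Place each root by a sample. Place each other vertex at a neighbour of the image of its parent, giving each distinct neighbour probability $1/\Delta$ and failing with the remaining probability. Read every cell used.

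The records read determine the matches with this vertex map. There are at most $\Delta^{|E_H|}$ of them, differing only in choices among parallel edges. Return each with probability $\Delta^{-|E_H|-c}$, and otherwise fail.

This costs $|V_H|$ and returns each match with probability exactly $N^{-c}\Delta^{-|H|}$. If the image of one root is prescribed, each match respecting the prescription has probability $N^{1-c}\Delta^{-|H|}$.

Take $H=F$, and output $1/|\mathrm{Aut}\,F|$ on success and $0$ on failure. This shows that $\Delta^{-|F|}x_F$ is the expected output of a probe of cost $|V_F|$.

**Guessing an event.** For $e=(\alpha,m)$, let $S(e)$ be the set of cells within distance $1$ of $m(V_L)$. The graphs $G$ and $G^e$ have the same records outside $S(e)$. Given an address $v$, proceed as follows.

1. Read $v$, and fail if it is blank.
2. Choose a pair $(\alpha,u)$, where $u\in V_{L_\alpha}$, with probability $k_\alpha(\Delta+1)\Delta^{|L_\alpha|}/\lambda$.
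3. Choose $w$ among $v$ and its neighbours, each with probability $1/(\Delta+1)$, and otherwise fail.
4. Guess a match $m$ of $L_\alpha$ with $m(u)=w$.
5. Return $(\alpha,m)$ if $u$ is the first vertex of $L_\alpha$, in a fixed order, whose image is within distance $1$ of $v$. Otherwise fail.

This costs $b=\ell+1$. An event with $v\in S(e)$ arises from exactly one pair $(u,w)$, so it is returned with probability exactly $\omega_e/\lambda$. No other event is returned.

Once $e$ is returned, $S(e)$ is known. Any read of $G^e$ can then be simulated by one read of $G$: edit the record according to $e$, including the removal of edges to deleted vertices, and reshuffle it.

**Lemma 8.** *If $A$ is a probe of cost $n\ge1$, there is a probe $A'$ of cost $n+b$ such that, for every $N$,*
$$A'=A+\frac{Q_NA}{\lambda n}.$$

*Proof.* The probe $A'$ chooses $i$ uniformly from $\{1,\dots,n\}$. It runs $A$ until $A$ is about to make its $i$-th read, at address $v$ say. If $A$ halts earlier, $A'$ returns its output. Otherwise $A'$ guesses an event at $v$. If it obtains $e$, and none of the first $i-1$ reads of $A$ was in $S(e)$, it finishes the run of $A$ on the simulated graph $G^e$. In every other case it finishes the run on $G$.

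Fix $e$. Let $\mathcal H_e$ be the set of histories of $A$ that end just before its first read in $S(e)$. Such a history $h$ has the same probability $\pi(h)$ on $G$ as on $G^e$. Runs that never read in $S(e)$ contribute equally on the two graphs. Hence
$$A(G^e)-A(G)=\sum_{h\in\mathcal H_e}\pi(h)\big(A(G^e\mid h)-A(G\mid h)\big),$$
where $A(\cdot\mid h)$ is the expected output of the run continued from $h$.

For $h\in\mathcal H_e$, the probability that $A'$ reaches $h$ and switches there to $G^e$ is $\pi(h)\cdot\frac1n\cdot\frac{\omega_e}{\lambda}$. These are all the ways in which it can switch. Summing over $h$ and $e$ gives
$$A'(G)-A(G)=\frac1{\lambda n}\sum_e\omega_e\big(A(G^e)-A(G)\big).\qquad∎$$

### Parts (a) and (b)

Let $A_0$ be any probe of cost $br$. Lemma 8 gives probes $A_j$ of cost $b(r+j)$ with
$$Q_NA_j=\nu_j(A_{j+1}-A_j),\qquad \nu_j=\beta(r+j).$$
The state space is finite. So the functions $y_j(t)=\mathbb E A_j(X_t)\in[0,1]$ satisfy $\dot y_j=\nu_j(y_{j+1}-y_j)$.

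The $p_j(t)$ form the law of the pure birth process $Y_t$ with $Y_0=0$ and rates $\nu_j$. Thus $\dot p_j=\nu_{j-1}p_{j-1}-\nu_jp_j$, with $p_{-1}=0$. Telescoping gives
$$\frac{d}{ds}\sum_{j<J}p_j(s)\,y_j(t-s)=-\nu_{J-1}\,p_{J-1}(s)\,y_J(t-s).$$
Integrate over $[0,t]$, using $0\le y_J\le1$ and $\int_0^t\nu_{J-1}p_{J-1}=\mathbb P(Y_t\ge J)$. This yields
$$0\le\mathbb E A_0(X_t)-\sum_{j<J}p_j(t)A_j(G)\le\mathbb P(Y_t\ge J).\tag{10}$$
The variable $Y_t$ is a sum of $r$ independent geometric variables on $\{0,1,\dots\}$ with success probability $e^{-\beta t}$. Hence
$$\mathbb P(Y_t\ge J)\le r(1-e^{-\beta t})^{J/r}\le r\exp(-Je^{-\beta t}/r).$$
For $A_0=\Delta^{-|F|}x_F$ we have $A_j=\Delta^{-|F|}f_j$. This proves (a).

For (b), all densities of the finite chains are bounded uniformly in $N$ and $t$. By Theorem 1(b) and (c), $T^*=\infty$, and $\mathbb E\,x_F(X^N_t)\to x_F(t)$. By repeated use of Lemma 5, $f_j(G_N)$ converges to the same expression with $D$ in place of $Q_N$, evaluated at $\xi$. Now pass to the limit in (3).

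### Part (c)

We compare a probe $A$ of cost $n$ on $G$ in volume $N$ with the same probe on $MG$ in volume $MN$. Store $MG$ as $M$ copies of the array for $G$. Draw $n$ samples in advance for the larger array, and project them to the smaller one.

Every address that $A$ receives is within distance $n$ of a sample. If the projected samples are at pairwise distance greater than $2n$, the projection is injective on these neighbourhoods and preserves records. The two runs can then be coupled to give the same output. Two uniform cells of the smaller array are within distance $2n$ with probability at most $\min(\chi,(\Delta+1)^{2n})/N$. Therefore
$$|A(G)-A(MG)|\le\min\Big\{1,\ \frac{n^2}{N}\min\big(\chi,(\Delta+1)^{2n}\big)\Big\}.\tag{11}$$

Let $J\to\infty$ in (10), and apply (11) to each $A_j$. For $t\le T$, the values of $\mathbb E A_0(X_t)$ in the two systems differ by at most the mean of the right side of (11) at $n=b(r+Y_T)$. This mean is at most $\chi\,\mathbb E[n^2]/N$. It is also at most
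$$N^{-1/2}\,\mathbb E[n^2]+\mathbb P\big((\Delta+1)^{2n}>N^{1/2}\big)\le CN^{-\theta}$$
for some $0<\theta\le1/2$, since $Y_T$ has an exponential tail. Put $\delta=\min(\chi/N,N^{-\theta})$, so that $\delta\ge1/N$.

Apply this to the probe for $\Delta^{-|F|}x_F$. Apply it also to the probe that runs this one twice independently and multiplies the outputs, with $2r$ in place of $r$. Let $M\to\infty$ and use Theorem 1(c). For $t\le T$ we obtain
$$|\mathbb E\,x_F(X_t)-x_F(t)|\le C\delta,\qquad |\mathbb E\,x_F(X_t)^2-x_F(t)^2|\le C\delta .$$
Hence $\mathbb E|x_F(X_t)-x_F(t)|^2\le C\delta$.

Finally, subtract the integrated form of (2) from (9), where no stopping is now needed. Doob's inequality gives $\mathbb E\sup_{t\le T}\mathcal M_t^2\le C/N$. The polynomial $P_F$ is Lipschitz in finitely many bounded coordinates. Apply the mean-square estimate to each of them, taking the smallest of their exponents $\theta$. This bounds the expected squared supremum by $C\delta$. ∎

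## 6. Proof of Theorem 3

### (a) The truncation order is optimal

Let $\mathcal C$ consist of disjoint unions of directed paths in which each vertex has one loop, coloured $\mathsf a$, $\mathsf b$ or white. The single rule has rate $1$. It matches $u\to v\to w$ with $v$ white, deletes $v$, and adds the link $u\to w$. Let $F$ be a link between two vertices marked $\mathsf a$.

Consider paths with $n$ white interior vertices. Let $G$ consist of two such paths, with ends $(\mathsf a,\mathsf a)$ and $(\mathsf b,\mathsf b)$. Let $G'$ consist of two such paths, with ends $(\mathsf a,\mathsf b)$ and $(\mathsf b,\mathsf a)$. Take $N=2n+4$; disjoint copies give the same example in arbitrarily large volume.

A connected subgraph with at most $n$ vertices cannot contain both ends of a path. So all connected patterns of this size have equal counts in $G$ and $G'$. By (5), the same holds for disconnected patterns.

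The white vertices are deleted independently at rate $1$. Thus $\mathbb E\,x_F(X_t)$ equals $(1-e^{-t})^n/(2n+4)$ from $G$, and $0$ from $G'$. For $t\ge1$ it follows that
$$\varepsilon\ge\frac{(1-e^{-t})^n}{4n+8}\ge\frac{\exp(-2ne^{-t})}{12n}.$$
Since $\log n\le t+ne^{-t}$, we get $\log(1/(12\varepsilon))\le3ne^{-t}+t$, as required.

### (b) Uniqueness can fail without tameness

In this example influence arrives from arbitrarily far away in bounded time; compare the ill-posedness example in [7].

Each vertex has one loop, coloured $S$ or $I$. The single rule infects an $S$ vertex at rate $1$ along each link from an $I$ vertex. This model is pairwise.

Take the complete binary tree of height $h$, with the leaves at level $0$. Join each vertex at level $k\ge1$ to each of its children by $k(k+1)$ parallel links. Let $N$ be the number of vertices.

The fraction of vertices at level $k$ is at most $2^{-k}$, and it converges as $h\to\infty$. Their degree is at most $3(k+2)^2$. For every connected $F$, and every assignment of states,
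$$x_F\le\sum_{k\ge0}2^{-k}\big(3(k+|F|+2)^2\big)^{|F|}<\infty .$$

Start either with all vertices susceptible, or with only the root infected. Once $h>k+|F|$, the number of matches of $F$ anchored at a given vertex of level $k$ depends neither on $h$ nor on the state of the root. By dominated convergence, both initial profiles tend to the same $\xi\in\mathcal K$.

The left-hand side is connected and the state spaces are finite. So the mean densities solve the linear system (2) exactly. Each coordinate and its derivative are bounded uniformly in $h$. By the Arzelà–Ascoli theorem, subsequences converge to nonnegative solutions starting from $\xi$.

In the first solution the infected density is always $0$. In the second system, each vertex is infected after a time with mean at most $\sum_{k\ge1}1/(k(k+1))=1$. By Markov's inequality, the mean infected density at time $2$ is at least $1/2$. So the two solutions differ.

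Finally, counting sets of parallel links shows that $\|\xi\|_\rho$ is at least a positive multiple of $\sum_k2^{-k}\big((1+\rho)^{k(k+1)}-1\big)=\infty$. Thus $\xi$ is not tame.

### (c) Existence can fail with two links in a component

Let $\mathcal C$ consist of disjoint unions of stars directed away from their centres. The single rule has rate $1$. It matches a star with two links and attaches a new leaf to its centre.

Let $F_n$ be the star with $n$ links, and write $(d)_n$ for the falling factorial. For $n\ge1$, put $u_n=n!\,x_{F_n}$. On profiles, $u_n=N^{-1}\sum_v(d_v)_n$, where $d_v$ is the out-degree of $v$.

A vertex of out-degree $d$ gains a leaf at rate $(d)_2$, and this increases $(d)_n$ by $n(d)_{n-1}$. Expanding $(d)_2(d)_{n-1}$ in falling factorials, equation (2) becomes
$$\dot u_n=n\big(u_{n+1}+2(n-1)u_n+(n-1)(n-2)u_{n-1}\big).$$

Take $\lfloor N2^{-d-1}\rfloor$ stars with $d$ links for each $d\ge0$. The profiles converge to $\xi$ with $\xi_{F_0}=2$ and
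$$\xi_{F_n}=\sum_d2^{-d-1}\binom dn=1\qquad(n\ge1).$$
This $\xi$ is tame.

A nonnegative solution would satisfy $\dot u_n\ge nu_{n+1}\ge0$. Integrating $n$ times would give
$$u_1(t)\ge t^nu_{n+1}(0)=t^n(n+1)!$$
for every $n$. This is impossible for $t>0$. ∎
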